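# Temporal conditionals: exact complexity, and a complete axiomatization with Until

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ju, Grilletti and Goranko axiomatized the logic LTC of temporal conditionals, proved that its satisfiability problem is in EXPSPACE, and left the exact complexity open. We show that it is PSPACE-complete, even with unrestricted antecedents. We then add Until. The resulting logic has the expressive power of CTL\*, and we axiomatize it completely. With antecedents nested at most $k\ge1$ deep, satisfiability is $(2k+2)$-EXPTIME-complete and model checking is $2k$-EXPSPACE-complete. Without a nesting bound, both problems are Tower-complete.

## 1. The logic and the results

### The logic

The formulas of LTC\* are
$$\varphi::=p\mid\top\mid\neg\varphi\mid\varphi\wedge\varphi\mid X\varphi\mid\varphi\,U\varphi\mid E\varphi\mid\langle\varphi\rangle\varphi .$$
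We use the usual abbreviations $F,G,A$, and put $[\alpha]\beta=\neg\langle\alpha\rangle\neg\beta$. Here $\alpha$ is the *antecedent* and $\beta$ the *consequent*.

A *model* $M$ is a rooted tree, labelled by sets of atoms, in which every node has a child. A *timeline* $\pi$ is an infinite branch from the root, and $\pi(i)$ is its node at depth $i$. Formulas are evaluated at triples $(M,\pi,i)$. Atoms, Boolean connectives, $X$ and $U$ have their usual meanings. The formula $E\varphi$ holds if $M,\rho,i\models\varphi$ for some timeline $\rho$ through $\pi(i)$.

Updates are defined as in [8]. For a node $w$ of depth $i$, the structure $M^\alpha_w$ is obtained by deleting every strict descendant $x$ of $w$ such that no timeline through $x$ satisfies $\alpha$ at time $i$. A timeline *survives* if none of its nodes is deleted. Then
$$M,\pi,i\models\langle\alpha\rangle\beta\iff \pi\text{ survives in }M^\alpha_{\pi(i)}\text{ and }M^\alpha_{\pi(i)},\pi,i\models\beta .$$

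Three facts follow directly from the definitions.

* **(F1)** A timeline through $w$ that satisfies $\alpha$ at time $i$ survives. If some timeline through $w$ survives, then $M^\alpha_w$ is a model.
* **(F2)** A timeline $\pi$ through $w$ survives iff, for every $j\ge i$, some timeline through $\pi(j)$ satisfies $\alpha$ at time $i$.
* **(F3)** Truth at $(M,\pi,i)$ depends only on the subtree at $\pi(i)$ and the part of $\pi$ inside it. So a satisfiable formula is satisfiable at time $0$.

The update-free formulas form CTL\*. The logic LTC of [8] consists of the $U$-free formulas with no path quantifier in an antecedent.

The *rank* of a formula measures nesting in antecedents. Atoms and $\top$ have rank $0$, and
$$\operatorname{rk}(\langle\alpha\rangle\beta)=\max(\operatorname{rk}\alpha+1,\operatorname{rk}\beta).$$
Every other connective takes the maximum rank of its arguments.

*Model checking* asks, given a formula and a finite serial Kripke structure with an initial state, whether some timeline of its unravelling satisfies the formula at time $0$.

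Put $\exp_0(x)=x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$. The classes $j$-EXPTIME and $j$-EXPSPACE have resource bounds $\exp_j(\mathrm{poly}(n))$. The class Tower has time bounds $\exp_{e(n)}(1)$ with $e$ elementary, and completeness for it refers to elementary reductions [14].

### Previous results

Ju, Grilletti and Goranko [8] gave a complete axiomatization of LTC and an EXPSPACE upper bound for satisfiability. They left the exact complexity open and proposed extending their results to long-term temporal operators. PSPACE-hardness is inherited from the modal logic KD [10]. I know of no later improvement on either problem.

Related logics use different operations. They discard timelines rather than nodes [6], mark states as bad [7], or relativize path quantifiers to given languages [11]. Satisfiability for CTL\*, the rank $0$ case, is 2-EXPTIME-complete [4, 16].

### New results

**Theorem A.** Satisfiability for LTC is PSPACE-complete. The same holds for all $U$-free formulas of LTC\*.

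**Theorem B.** Every LTC\* formula is effectively equivalent to a CTL\* formula. The calculus of Section 4 is sound and complete for LTC\*.

**Theorem C.** Fix $k\ge1$. For formulas of rank at most $k$, satisfiability is $(2k+2)$-EXPTIME-complete and model checking is $2k$-EXPSPACE-complete. For $k=1$, hardness holds with LTL antecedents. For full LTC\*, both problems are Tower-complete.

The reductions in [8] rely on a timeline surviving exactly when it satisfies the antecedent. This fails with Until. If every node has a $p$-child and a $\neg p$-child, then updating with $Fp$ deletes nothing. Theorems B and C therefore need a different method.

## 2. Proof of Theorem A

For hardness, read $\Box$ as $AX$. A modal formula is then satisfiable in LTC iff it is satisfiable in KD, which is PSPACE-hard [10].

For the upper bound, we keep accumulated antecedents as a shared context instead of expanding them. Lutz [12] similarly avoids expansion for public announcements.

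**Lemma 1.** Let $\alpha$ be $U$-free, with $X$ nested at most $d$ deep.

1. If $\pi(i+d)=\rho(i+d)$, then $\pi$ and $\rho$ agree on $\alpha$ at time $i$.
2. A timeline survives the update with $\alpha$ at time $i$ iff it satisfies $\alpha$ at time $i$.

*Proof.* Statement 1 implies statement 2 by (F1) and (F2). We prove statement 1 for all models by induction on the formula. The only nontrivial case is $\langle\alpha'\rangle\beta$. By induction, both timelines survive the update with $\alpha'$ or neither does. If both do, apply the hypothesis for $\beta$ in the updated model. ∎

A *timed circuit* is an acyclic circuit with gates $\top$, $p@e$, $\neg g$, $g\wedge g'$ and $E_eg$, where $e\in\mathbb N$ is written in unary. Gates are evaluated on timelines. The gate $p@e$ holds on $\pi$ if $p$ holds at $\pi(e)$. The gate $E_eg$ holds on $\pi$ if $g$ holds on some timeline through $\pi(e)$.

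For a $U$-free formula $\psi$, a time $d$ and a gate $c$, define $\operatorname{tr}(\psi,d,c)$ to commute with $\top,\neg,\wedge$, and put
$$\begin{aligned}
\operatorname{tr}(p,d,c)&=p@d,\\
\operatorname{tr}(X\psi,d,c)&=\operatorname{tr}(\psi,d+1,c),\\
\operatorname{tr}(E\psi,d,c)&=E_d\bigl(c\wedge\operatorname{tr}(\psi,d,c)\bigr),\\
\operatorname{tr}(\langle\alpha\rangle\beta,d,c)&=a\wedge\operatorname{tr}(\beta,d,c\wedge a),\qquad\text{where }a=\operatorname{tr}(\alpha,d,c).
\end{aligned}$$
Each subformula occurrence is processed once and creates at most two gates. So $\operatorname{tr}(\varphi,0,\top)$ is computable in polynomial time.

**Lemma 2.** Let the model $N$ be obtained from $M$ by deleting nodes, and let $w\in N$ have depth $d$. Suppose the timelines of $N$ through $w$ are exactly the timelines of $M$ through $w$ that satisfy $c$ in $M$. Then for each such $\pi$,
$$N,\pi,d\models\psi\iff M,\pi\models\operatorname{tr}(\psi,d,c).$$

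*Proof.* Induct on $\psi$. The atomic and Boolean cases are immediate, and the case $E$ uses the assumption on $w$. For $X$, the assumption passes from $w$ to $\pi(d+1)$.

Consider $\langle\alpha\rangle\beta$. By induction and Lemma 1, the timelines through $w$ that survive in $N^\alpha_w$ are those satisfying $c\wedge a$ in $M$. If $\pi$ falsifies $a$, both sides are false. Otherwise apply the hypothesis for $\beta$ to $N^\alpha_w$ and $c\wedge a$. ∎

Taking $N=M$, $d=0$ and $c=\top$ reduces Theorem A to the next lemma.

**Lemma 3.** Satisfiability of timed circuits is in PSPACE.

*Proof.* A *type* is a truth assignment $t$ to the gates that respects $\top,\neg,\wedge$ and has $t(g)\le t(E_eg)$ for each gate $E_eg$. Write $t\sim_et'$ if $t$ and $t'$ agree on all gates $p@e'$ and $E_{e'}g$ with $e'\le e$.

Call $t$ *$d$-good* if, for each gate $E_eg$ with $e\ge d$ and $t(E_eg)=1$, there is an $(e+1)$-good type $t'\sim_et$ with $t'(g)=1$. This condition is vacuous once $d$ exceeds the largest index $H$ in the circuit. Goodness can therefore be decided in polynomial space, by enumerating types in a recursion of depth at most $H+2$.

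We claim that the circuit is satisfiable iff some $0$-good type makes its output true. By downward induction on $d$, every type realized by a timeline in a model is $d$-good. This proves one direction.

For the converse we build a tree out of infinite rays. Start with a ray from the root, carrying the given $0$-good type. Suppose a ray starts at depth $d$ and carries a $d$-good type $t$. Label its node at depth $e$ with the atoms $p$ such that $t(p@e)=1$. For every gate $E_eg$ true in $t$ with $e\ge d$, attach to that node a new ray. The new ray starts at depth $e+1$ and carries a witness $t'$ from the definition of goodness.

Starting depths increase and are at most $H+1$, so only finitely many rays are created. Each timeline $\pi$ eventually stays on one ray, whose type we call $t_\pi$. If $\pi(e)$ lies on a ray of type $t$, then $t_\pi\sim_et$, because all later changes of ray occur at depths at least $e$.

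We show by induction on gates that $\pi\models g$ iff $t_\pi(g)=1$. The preceding observation handles $p@e$, and the Boolean cases are clear. For $E_eg$, let $t$ be the type of the ray containing $\pi(e)$.

If $t_\pi(E_eg)=1$, then $t(E_eg)=1$, and a witness ray is attached at $\pi(e)$. Conversely, if $\rho$ passes through $\pi(e)$ and satisfies $g$, then $t_\rho(E_eg)=1$. Since $t_\rho\sim_et\sim_et_\pi$, also $t_\pi(E_eg)=1$. ∎

## 3. Eliminating updates

### Automaton connectives

We first translate into CTL\* extended with the finite-acceptance automaton connectives of Vardi and Wolper [17]. Call this logic $\mathcal E$.

An automaton $\mathcal A$ has a finite state set and previously constructed formulas $\mathit{go}(q,q')$ and $\mathit{stop}(q)$. For each state $q$ there is a formula $\mathcal A_q$. It holds at $(\pi,i)$ if there are $j\ge i$ and states $q=q_i,\dots,q_j$ such that

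* $\mathit{go}(q_l,q_{l+1})$ holds at time $l$ for $i\le l<j$, and
* $\mathit{stop}(q_j)$ holds at time $j$.

We regard Until as the one-state case.

The *closure* of a formula is the least set that contains it, is closed under subformulas, and contains with $\mathcal A_q$ all $\mathcal A_{q'}$ and all go- and stop-formulas of $\mathcal A$. Let $\|\varphi\|$ be its cardinality. With sharing, $\varphi$ has a representation of size polynomial in $\|\varphi\|$.

### Moving an antecedent forward in time

We use formula progression (see [2]). Fix $\alpha\in\mathcal E$ with closure $\Gamma$. Let $S\subseteq\Gamma$ consist of the atoms and the formulas of the form $E\psi$. Their truth depends only on the current node $x$. Let $\sigma(x)\subseteq S$ be the set of those true at $x$.

For $\sigma\subseteq S$ and $t\subseteq\Gamma$, define $b_\sigma(t)\subseteq\Gamma$ by induction on formulas:

* A member of $S$ belongs to $b_\sigma(t)$ iff it belongs to $\sigma$.
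* Boolean connectives are evaluated as usual.
* $X\psi\in b_\sigma(t)$ iff $\psi\in t$.
* $\mathcal A_q\in b_\sigma(t)$ iff either $\mathit{stop}(q)\in b_\sigma(t)$, or $\mathit{go}(q,q')\in b_\sigma(t)$ and $\mathcal A_{q'}\in t$ for some $q'$.

If $t_j$ is the set of members of $\Gamma$ true at $(\rho,j)$, then $t_j=b_{\sigma(\rho(j))}(t_{j+1})$.

Let $D=\mathcal P(\mathcal P(\Gamma))$. Identify $\gamma\in D$ with the disjunctive normal form saying that the set of true members of $\Gamma$ belongs to $\gamma$. Then $\alpha$ is equivalent to $\gamma_\alpha=\{t:\alpha\in t\}$. Put $\gamma\cdot\sigma=\{t:b_\sigma(t)\in\gamma\}$. We obtain
$$\rho,j\models\gamma\iff\rho,j+1\models\gamma\cdot\sigma(\rho(j)).\tag{1}$$

The *run* of $\gamma$ from $(\pi,i)$ is given by $\gamma_i=\gamma$ and $\gamma_{j+1}=\gamma_j\cdot\sigma(\pi(j))$. By (1), a timeline through $\pi(j)$ satisfies $\gamma$ at time $i$ iff it satisfies $\gamma_j$ at time $j$. With (F2), this gives:

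* **(a)** $\pi$ survives in $M^\gamma_{\pi(i)}$ iff $M,\pi,j\models E\gamma_j$ for all $j\ge i$.
* **(b)** In that case, for every $j\ge i$, $\pi$ also survives in $M^{\gamma_j}_{\pi(j)}$, and the two updated models have the same subtree at $\pi(j)$.

Let $\mathit{step}(\gamma,\gamma')$ be the disjunctive normal form over $S$ saying that $\gamma\cdot\sigma(x)=\gamma'$ at the current node $x$. Let $\mathcal S$ be the automaton with state set $D$, go-formulas $\mathit{step}(\gamma,\gamma')$ and stop-formulas $\neg E\gamma$. By (a), the formula $\mathit{sv}_\gamma=\neg\mathcal S_\gamma$ expresses survival.

For $\beta\in\mathcal E$, define $\beta^\gamma$ to fix atoms and $\top$, commute with Boolean connectives, and satisfy
$$\begin{aligned}
(E\beta)^\gamma&=E(\mathit{sv}_\gamma\wedge\beta^\gamma),\\
(X\beta)^\gamma&=\textstyle\bigvee_{\gamma'}\bigl(\mathit{step}(\gamma,\gamma')\wedge X(\beta^{\gamma'})\bigr),\\
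(\mathcal A_q)^\gamma&=\mathcal A'_{(q,\gamma)}.
\end{aligned}$$
In the product automaton $\mathcal A'$, the go-formula from $(q,\gamma)$ to $(q',\gamma')$ is $\mathit{go}(q,q')^\gamma\wedge\mathit{step}(\gamma,\gamma')$. The stop-formula of $(q,\gamma)$ is $\mathit{stop}(q)^\gamma$.

**Lemma 4.** For $\alpha,\beta\in\mathcal E$, the formula $\langle\alpha\rangle\beta$ is equivalent to $\mathit{sv}_{\gamma_\alpha}\wedge\beta^{\gamma_\alpha}$. For an absolute constant $c$,
$$\|\mathit{sv}_{\gamma_\alpha}\wedge\beta^{\gamma_\alpha}\|\le\|\beta\|\cdot\exp_2(\|\alpha\|)^c .$$

*Proof.* We show by induction on $\beta$, for all $\gamma,\pi,i$ such that $\pi$ survives in $M^\gamma_{\pi(i)}$, that
$$M^\gamma_{\pi(i)},\pi,i\models\beta\iff M,\pi,i\models\beta^\gamma .$$
The atomic and Boolean cases are clear. The case $E$ holds because $\mathit{sv}_\gamma$ expresses survival.

For $X$ and $\mathcal A_q$, let $\psi$ be an argument of the connective and let $j\ge i$. By (b), (F3) and induction, $\psi$ holds at $(M^\gamma_{\pi(i)},\pi,j)$ iff $\psi^{\gamma_j}$ holds at $(M,\pi,j)$. The step-formulas force the superscript used at time $j$ to be $\gamma_j$. This proves both cases.

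For the size, $\Gamma$ and the formulas $\gamma$, $\mathit{step}$ and $\mathit{sv}_\gamma$ contribute $|D|^{O(1)}$ closure members. Each member of the closure of $\beta$ contributes $O(|D|^2)$ more. Finally, $|D|=\exp_2(\|\alpha\|)$. ∎

The bound is linear in the consequent. This is why only nesting in antecedents matters in Theorem C.

**Lemma 5.** Every LTC\* formula is effectively equivalent to a CTL\* formula.

*Proof.* We use the future form of Kamp's theorem [5]: every first-order sentence over $\omega$-words, with order and unary predicates, is effectively equivalent to an LTL formula evaluated at the first position.

Eliminating innermost updates first, it suffices to treat $\langle\alpha\rangle\beta$ with $\alpha,\beta$ in CTL\*. Along a timeline, write $\sigma_l=\sigma(\pi(l))$. For $t\subseteq\Gamma$, $\psi\in\Gamma$ and $i\le j$, let $R^t_\psi(i,j)$ mean
$$\psi\in b_{\sigma_i}\circ\dots\circ b_{\sigma_{j-1}}(t).$$
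This relation is first-order definable from the predicates in $S$, by induction on $\psi$. For $i=j$ it says $\psi\in t$. For $i<j$, members of $S$ and Boolean connectives are immediate, and $R^t_{X\psi}(i,j)$ is $R^t_\psi(i+1,j)$. Finally, $R^t_{\psi U\chi}(i,j)$ holds iff one of the following does:

* for some $l\in[i,j)$, we have $R^t_\chi(l,j)$, and $R^t_\psi(l',j)$ for all $l'\in[i,l)$;
* $\psi U\chi\in t$, and $R^t_\psi(l',j)$ for all $l'\in[i,j)$.

The run of $\gamma$ from time $i$ has $\gamma_j=\{t:b_{\sigma_i}\circ\dots\circ b_{\sigma_{j-1}}(t)\in\gamma\}$. So "$\gamma_j=\gamma'$" is a Boolean combination of these relations.

By (a), $\mathit{sv}_\gamma$ is therefore a first-order property of the suffix from time $i$, with CTL\* formulas as predicates. Kamp's theorem turns it into a CTL\* formula.

Now induct on $\beta$ to convert every $\beta^\gamma$. Only Until needs an argument. The formula $(\psi U\chi)^\gamma$ says that $\chi^{\gamma_j}$ holds at some $j\ge i$ and $\psi^{\gamma_l}$ holds at each $l\in[i,j)$. By induction this is again a first-order property with CTL\* predicates, so Kamp's theorem applies. ∎

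## 4. The axiomatization

Reynolds [13] gave a Hilbert calculus whose theorems are exactly the CTL\* formulas valid on all paths of serial Kripke structures. By unravelling, these are our valid update-free formulas.

Our calculus has the following base:

* Reynolds's calculus, applied to update-free formulas;
* all LTC\* instances of valid LTL formulas, and of the S5 axioms for $A$, including $E\varphi\leftrightarrow\neg A\neg\varphi$;
* modus ponens, and necessitation for $G$ and $A$.

Write $I(\alpha)=AG(\alpha\leftrightarrow X\alpha)$, which says that the antecedent is time-invariant. We add seven axiom schemes. In (U1), $p$ is an atom or $\top$.

$$\begin{aligned}
&\text{(U0)}&&A(\alpha\leftrightarrow\alpha')\to(\langle\alpha\rangle\beta\leftrightarrow\langle\alpha'\rangle\beta)\\
&\text{(U1)}&&I(\alpha)\to\bigl(\langle\alpha\rangle p\leftrightarrow (GE\alpha\wedge p)\bigr)\\
&\text{(U2)}&&I(\alpha)\to\bigl(\langle\alpha\rangle\neg\beta\leftrightarrow (GE\alpha\wedge\neg\langle\alpha\rangle\beta)\bigr)\\
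&\text{(U3)}&&\langle\alpha\rangle(\beta\wedge\beta')\leftrightarrow(\langle\alpha\rangle\beta\wedge\langle\alpha\rangle\beta')\\
&\text{(U4)}&&I(\alpha)\to\bigl(\langle\alpha\rangle E\beta\leftrightarrow (GE\alpha\wedge E\langle\alpha\rangle\beta)\bigr)\\
&\text{(U5)}&&I(\alpha)\to\bigl(\langle\alpha\rangle X\beta\leftrightarrow (GE\alpha\wedge X\langle\alpha\rangle\beta)\bigr)\\
&\text{(U6)}&&I(\alpha)\to\bigl(\langle\alpha\rangle(\beta U\beta')\leftrightarrow (GE\alpha\wedge(\langle\alpha\rangle\beta\;U\,\langle\alpha\rangle\beta'))\bigr)
\end{aligned}$$

We also add two rules.

**(RE)** From $\beta\leftrightarrow\beta'$ infer $\langle\alpha\rangle\beta\leftrightarrow\langle\alpha\rangle\beta'$.

**(Aux)** From $\Delta\to\varphi$ infer $\varphi$, where
$$\Delta=q_1\wedge\bigwedge_{l>1}\neg q_l\wedge AG\bigwedge_l(Xq_l\leftrightarrow s_l).$$
Here $q_1,\dots,q_r$ are distinct atoms absent from $\varphi$. Each $s_l$ is a Boolean combination of arbitrary atoms and of formulas $E\psi$ containing none of $q_1,\dots,q_r$.

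The second rule is a version of Reynolds's auxiliary atoms rule. We use it to make any antecedent time-invariant.

### Soundness

The base, (U3) and (RE) are clearly sound. Under the premise of (U0), the two updates delete the same nodes.

If $I(\alpha)$ holds at $(\pi,i)$, each timeline through $\pi(i)$ gives $\alpha$ a constant truth value from time $i$ on. Hence (a) and (b) hold with the constant run $\gamma_j=\alpha$. In particular, $GE\alpha$ expresses survival, which gives (U1), (U2) and (U4).

If $\pi$ survives, (b) and (F3) show that $\beta$ holds at time $j\ge i$ in $M^\alpha_{\pi(i)}$ iff $\langle\alpha\rangle\beta$ holds at time $j$ in $M$. This gives (U5) and (U6).

For (Aux), suppose $\varphi$ is false somewhere. By (F3) we may assume this happens at time $0$. Reassign the atoms $q_l$ from the root downwards. At the root, only $q_1$ is true. At a child of $x$, the atom $q_l$ is true iff $s_l$ is true at $x$. Now $\Delta$ holds and $\varphi$ is still false.

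### Completeness

*Step 1. For update-free $\alpha,\beta$ there is an update-free $\chi$ such that $\vdash I(\alpha)\to(\langle\alpha\rangle\beta\leftrightarrow\chi)$.*

The formula $I(\alpha)\to AG\,I(\alpha)$ is a CTL\* validity, hence a theorem. So necessitation turns any theorem $I(\alpha)\to(\varphi\leftrightarrow\varphi')$ into $I(\alpha)\to AG(\varphi\leftrightarrow\varphi')$. The LTL and S5 principles then allow us, under the assumption $I(\alpha)$, to replace $\varphi$ by $\varphi'$ as an argument of $\neg,\wedge,X,U$ or $E$. The claim follows by induction on $\beta$, using (U1)–(U6).

*Step 2. For update-free $\alpha,\beta$ there is an update-free $\theta$ such that $\vdash\langle\alpha\rangle\beta\leftrightarrow\theta$.*

Take $\theta$ equivalent to $\langle\alpha\rangle\beta$ by Lemma 5. With the notation of Section 3, choose fresh atoms $q_\gamma$ for $\gamma\in D$, and put
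$$\Delta=q_{\gamma_\alpha}\wedge\bigwedge_{\gamma\ne\gamma_\alpha}\neg q_\gamma\wedge AG\bigwedge_{\gamma'}\Bigl(Xq_{\gamma'}\leftrightarrow\bigvee_\gamma(q_\gamma\wedge\mathit{step}(\gamma,\gamma'))\Bigr),$$
$$\hat\alpha=\bigvee_\gamma(q_\gamma\wedge\gamma).$$
Under $\Delta$, exactly one $q_\gamma$ holds at the current node and at each descendant. It names the current state of the run of $\gamma_\alpha$. By (1), the CTL\* formula
$$\Delta\to\bigl(A(\alpha\leftrightarrow\hat\alpha)\wedge I(\hat\alpha)\bigr)$$
is valid, hence a theorem.

By (U0) and Step 1 for $\hat\alpha$, there is an update-free $\chi$ with $\vdash\Delta\to(\langle\alpha\rangle\beta\leftrightarrow\chi)$. By soundness, $\Delta\to(\chi\leftrightarrow\theta)$ is valid. It is update-free, so it is a theorem. Thus $\vdash\Delta\to(\langle\alpha\rangle\beta\leftrightarrow\theta)$, and (Aux) removes $\Delta$.

*Step 3.* Provable equivalence is a congruence, by the base, (U0) and (RE). By Step 2, every formula is therefore provably equivalent to an update-free one. If the original is valid, the update-free one is valid and hence a theorem. Together with Lemma 5, this proves Theorem B. ∎

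## 5. Upper bounds for Theorem C

**Lemma 6.** For $\varphi\in\mathcal E$ with $N=\|\varphi\|$, satisfiability is decidable in time $\exp_2(\mathrm{poly}(N))$. Model checking on a structure $K$ takes space $\mathrm{poly}(N+|K|)$.

*Proof.* Replace $\varphi$ by $E\varphi$, and define $\Gamma$, $S$ and $b_\sigma$ from it as in Section 3. Treating the members of $S$ as atoms, each $\psi\in\Gamma$ defines a language of $\omega$-words over $\mathcal P(S)$. We recall the construction of a Büchi automaton $B_\psi$ for it [17].

States are pairs $(t,O)$, where $t\subseteq\Gamma$ and $O\subseteq t$ is a set of automaton formulas. A state is accepting if $O=\emptyset$, and initial if also $\psi\in t$. The *pending* formulas are those of $O$ if $O\neq\emptyset$, and all automaton formulas of $t$ otherwise. There is a $\sigma$-transition to $(t',O')$ if:

* $t=b_\sigma(t')$; and
* each pending $\mathcal A_q$ has $\mathit{stop}(q)\in t$, or has $\mathit{go}(q,q')\in t$ and $\mathcal A_{q'}\in O'$ for some $q'$.

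In an accepting run, the sets $t$ are the sets of true formulas, by induction on formulas. Indeed, a true $\mathcal A_q$ belongs to $t$ by backward induction along its witness. Conversely, an $\mathcal A_q$ in $t$ can be unfolded until it stops or an accepting state is reached. In the latter case it becomes pending, and must stop before the next accepting state.

In the other direction, the sets of true formulas extend to an accepting run: let the pending formulas follow shortest witnesses. So $B_\psi$ is correct, and it has size $2^{O(N)}$.

Call a $\mathcal P(S)$-labelled serial tree *correct* if, for each $E\psi\in S$, a node carries $E\psi$ iff $B_\psi$ accepts the word of some path from it. By induction on formulas, the correct trees are exactly the models labelled by their sets $\sigma(x)$.

An alternating parity tree automaton of size $2^{O(N)}$ checks seriality, correctness and the presence of $\varphi$ at the root. It visits every node. Where $E\psi$ is present, it guesses a path and an accepting run of $B_\psi$. Where $E\psi$ is absent, it checks universally that all runs on all paths reject. Nonemptiness of such automata, over structures of arbitrary branching, is in EXPTIME [18]. This gives the first bound.

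For model checking, label the states of $K$ with members of $S$, smaller formulas first. For $E\psi$, test nonemptiness of the product of $K$ with $B_\psi$, built from the closure of $\psi$. The test runs on the fly in polynomial space. ∎

Now eliminate updates from the inside out using Lemma 4. For formulas of rank at most $k$ and length at most $n$, the resulting closure size is bounded by $s_k(n)$, where
$$s_0(n)=n,\qquad s_k(n)=n\cdot\exp_2(s_{k-1}(n))^{cn}.$$
To see this, put $B=\exp_2(s_{k-1}(n))^c$. All antecedents have rank below $k$. So, by induction, each subformula $\psi$ has a translation of closure size at most $|\psi|B^{|\psi|}$.

For fixed $k$ we get $s_k(n)\le\exp_{2k}(O(n))$, and the translation takes time polynomial in this bound. Lemma 6 now gives $(2k+2)$-EXPTIME and $2k$-EXPSPACE. In general $k\le n$ and $s_n(n)\le\exp_{O(n)}(1)$, so both unrestricted problems are in Tower.

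## 6. Lower bounds for Theorem C

We use Stockmeyer's nested counters [15] and the branching encoding of alternating machines due to Vardi and Stockmeyer [16]. Quantification over continuations of a prefix is also the source of hardness for Abort-LTL [1] and memoryful CTL\* [9]. The key step here is Lemma 7, in which one additional rank handles two additional counter levels.

### Blocks

Fix $n,h\ge2$ and a finite set $T\supseteq\{0,1\}$ of *tags*. Put $N_m=\exp_m(n)$. The alphabet $\Sigma$ consists of $a_0,\dots,a_{n-1}$ and the *level-$m$ letters* $o_m$, $c^t_m$ and $\#_m$, for $0\le m\le h$ and $t\in T$.

Letters serve as atoms. A model is *rich* if every node satisfies exactly one letter and has a child with each letter.

A *$0$-block* is a word $o_0a_dc^t_0$. An *$(m+1)$-block* is a word $o_{m+1}z_1\cdots z_rc^t_{m+1}$, where $r\ge1$ and the *parts* $z_1,\dots,z_r$ are $m$-blocks. In both cases $t$ is the tag of the block.

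Every $0$-block is *canonical*, with *value* $d$. An $(m+1)$-block is *ordered* if its parts are canonical and have values $N_m-1,\dots,0$ in this order. It is *canonical* if, in addition, its parts have tags in $\{0,1\}$. Its value is then the number written in binary by those tags. Each number below $N_m$ is the value of a canonical $m$-block, unique up to its own tag.

An *$m$-word* is a finite or infinite concatenation of $m$-blocks and letters of level greater than $m$. Every $(m+1)$-word is an $m$-word.

Put $C_m=\bigvee_tc^t_m$. We use the following abbreviations.

| Formula | Meaning at the start of an $m$-block |
|---|---|
| $\mathit{end}_m\theta=\neg C_m\,U\,(C_m\wedge\theta)$ | $\theta$ holds at its last letter |
| $\mathit{tag}^t_m=\mathit{end}_m\,c^t_m$ | its tag is $t$ |
| $\mathit{some}_m\theta=\neg C_m\,U\,(o_{m-1}\wedge\theta)$ | $\theta$ holds at the start of some part |
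| $\mathit{all}_m\theta=\neg\mathit{some}_m\neg\theta$ | $\theta$ holds at the start of every part |
| $\mathit{one}_m\theta=\mathit{some}_m(\mathit{tag}^1_{m-1}\wedge\theta)$ | $\theta$ holds at the start of some part tagged $1$ |
| $\mathit{tgt}_m\theta=F(o_m\wedge\mathit{end}_m(X\#_m)\wedge\theta)$ | $\theta$ holds at the start of an $m$-block followed by $\#_m$ |

For $m\ge1$, let $\mathit{shape}_m$ say that the word from the first $\#_m$ onwards is $\#_mv\#_{m-1}^\omega$, with $v$ an $(m-1)$-block. Since brackets carry their levels, we can take
$$\mathit{shape}_m=\neg\#_m\,U\,\Bigl(\#_m\wedge F\#_{m-1}\wedge G\bigvee(e\wedge Xe')\Bigr),$$
where $ee'$ ranges over the pairs of adjacent letters occurring in such words.

### Comparing blocks

Define
$$L_0=\bigvee_d(Xa_d\wedge\mathit{tgt}_0Xa_d),\qquad L_1=\bigwedge_d(\mathit{one}_1Xa_d\leftrightarrow\mathit{tgt}_1\mathit{one}_1Xa_d).$$
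For $1\le m<h$, define
$$\begin{aligned}
\alpha_m&=F\#_m\to\bigl(\mathit{shape}_m\wedge\neg(\mathit{one}_mL_{m-1}\leftrightarrow\mathit{tgt}_m\mathit{one}_mL_{m-1})\bigr),\\
\mathit{same}_m&=\neg EX\#_m,\\
L_{m+1}&=\mathit{all}_{m+1}\Bigl(\mathit{tag}^1_m\leftrightarrow\langle\alpha_m\rangle F\bigl(c^1_m\wedge\mathit{same}_m\wedge\mathit{end}_{m+1}X\#_{m+1}\bigr)\Bigr).
\end{aligned}$$
The update with $\alpha_m$ keeps a $\#_m$-child after a later block only if some continuation exhibits a difference between that block and the current one.

By induction, $\operatorname{rk}L_m=\lfloor m/2\rfloor$. For update-free $\theta$, the formula $\langle\alpha_m\rangle\theta$ has rank $\lceil m/2\rceil$. All consequents in this section are update-free, so every update is performed on the original model.

**Lemma 7.** In a rich model, let $w$ be the word read along $\pi$ from time $i$. Let $x,y$ be $m$-blocks and $u$ a finite $m$-word.

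* **(L$_m$)** If $w=xuy\#_m^\omega$, the truth value of $L_m$ at time $i$ depends only on the words $x,y$.
* **(Q$_m$)** Let $m\ge1$ and $w=xuyw'$, where $w'$ is an infinite $m$-word. Then $\pi$ survives the update with $\alpha_m$ at time $i$. In the updated model, the truth value of $\mathit{same}_m$ at the last letter of $y$ depends only on the words $x,y$.

In both statements, if $x$ and $y$ are canonical, the formula is true iff they have the same value.

*Proof.* Statements (L$_0$) and (L$_1$) hold because $\mathit{tgt}_m$ selects exactly the start of $y$.

*(L$_{m-1}$) implies (Q$_m$).* The word $w$ contains no $\#_m$, so $\pi$ satisfies $\alpha_m$ and survives. Let $y$ end at time $j$. After the update, $\mathit{same}_m$ fails there iff some timeline through a $\#_m$-child of $\pi(j)$ satisfies $\alpha_m$ at time $i$.

By $\mathit{shape}_m$, such a timeline must read
$$xuy\,\#_m\,v\,\#_{m-1}^\omega$$
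for an $(m-1)$-block $v$. By richness, every $v$ is available.

From the start of any part $z$ of $x$ or $y$, this word has the form $zu'v\#_{m-1}^\omega$ with $u'$ an $(m-1)$-word. By (L$_{m-1}$), the truth value of $L_{m-1}$ there is a function $R(z,v)$. Hence $\mathit{same}_m$ fails iff, for some $v$, exactly one of $x,y$ has a part $z$ tagged $1$ with $R(z,v)$. This condition depends only on $x,y$.

If $x,y$ are canonical with the same value, they have identical parts. Then no $v$ works, canonical or not. If their values differ in bit $d$, a canonical $v$ of value $d$ works.

*(Q$_m$) implies (L$_{m+1}$).* Now $x,y$ are $(m+1)$-blocks and $u$ is an $(m+1)$-word. From the start of a part $z$ of $x$, the remaining word is an $m$-word. The positions satisfying $c^1_m\wedge\mathit{end}_{m+1}X\#_{m+1}$ are exactly the ends of the parts of $y$ tagged $1$.

So $L_{m+1}$ says that each part $z$ of $x$ is tagged $1$ iff some part of $y$ tagged $1$ passes the comparison (Q$_m$) with $z$. This depends only on $x,y$. For canonical blocks it says that all bits agree. ∎

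### Enforcing the counters

For $t\in T$, put
$$\begin{aligned}
\mathit{next}^t_0&=\textstyle\bigvee_d\Bigl(Xa_d\wedge\mathit{end}_1X\bigl(\neg C_1\,U\,(a_d\wedge Xc^t_0)\bigr)\Bigr),\\
\mathit{next}^t_m&=\langle\alpha_m\rangle\,\mathit{end}_{m+1}X\bigl(\neg C_{m+1}\,U\,(c^t_m\wedge\mathit{same}_m)\bigr)\qquad(1\le m<h).
\end{aligned}$$
Consider a timeline in a rich model that reads a sequence of $h$-blocks in which all $m$-blocks are canonical. Let $z$ be a part of an $(m+1)$-block that is immediately followed by another $(m+1)$-block $y$. At the start of $z$, the formula $\mathit{next}^t_m$ says that $y$ has a part with the value of $z$ and tag $t$. This is immediate for $m=0$ and follows from (Q$_m$) otherwise.

Define
$$\mathit{max}_0=Xa_{n-1},\qquad\mathit{zero}_0=Xa_0,\qquad\mathit{dec}_0=\bigvee_{0<d<n}(Xa_d\wedge X^4a_{d-1}),$$
and, for $m\ge1$,
$$\mathit{max}_m=\mathit{all}_m\mathit{tag}^1_{m-1},\qquad\mathit{zero}_m=\mathit{all}_m\mathit{tag}^0_{m-1},$$
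$$\mathit{dec}_m=\mathit{all}_m\bigl(\mathit{next}^1_{m-1}\leftrightarrow\neg(\mathit{tag}^1_{m-1}\leftrightarrow X\mathit{zero}_m)\bigr).$$
At the start of a part, $X\mathit{zero}_m$ says that all less significant bits are $0$. This is exactly the condition for that bit to flip when $1$ is subtracted. So, for adjacent canonical $m$-blocks of which the first is nonzero, $\mathit{dec}_m$ says that the value decreases by one.

Let $\mathit{Form}$ be an LTL formula saying that the word is an infinite sequence of $h$-blocks, with binary tags at every level other than $h-1$. It specifies the first letter and the allowed adjacent pairs, and requires $GFC_h$. For $0\le m<h$, let $\mathit{Ord}_{m+1}$ be the conjunction of
$$G(o_{m+1}\to X\mathit{max}_m),$$
$$G\bigl(o_m\to(\mathit{zero}_m\leftrightarrow\mathit{end}_mXC_{m+1})\bigr),$$
$$G\bigl((o_m\wedge\neg\mathit{zero}_m)\to\mathit{dec}_m\bigr).$$
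If $\mathit{Form}$ holds and all $m$-blocks are canonical, then $\mathit{Ord}_{m+1}$ holds iff all $(m+1)$-blocks are ordered. When $m+1<h$, these blocks are then canonical too.

By induction on $m$, in a rich model the formula
$$\mathit{Fmt}=\mathit{Form}\wedge\bigwedge_{m<h}\mathit{Ord}_{m+1}$$
says exactly that the timeline reads an infinite sequence of ordered $h$-blocks, each tagged $0$ or $1$. Its rank is $\lceil(h-2)/2\rceil$. All formulas defined so far have length $2^{O(h)}\mathrm{poly}(|\Sigma|)$.

### Encoding machines

From now on put $m=h-1$ and call $m$-blocks *cells*. The cell tags of an ordered $h$-block form a string of length $N_m$. We use this string as a machine configuration.

Take a one-tape alternating machine in the following standard normal form. All computations halt. Every configuration has a $0$-successor and a $1$-successor, and halting configurations repeat. The first and last cells hold border symbols and are never visited.

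Let $T$ include the cell symbols, which are tape symbols possibly paired with a state. There are functions $f_0,f_1:T^3\to T$ that give each inner cell of the $b$-successor from the corresponding cell and its two neighbours. For a machine using space $\exp_m(\mathrm{poly})$, choose $n$ polynomial in the input length so that $N_m$ cells suffice.

Put
$$\mathit{sh}\,\theta=\mathit{end}_mX(o_m\wedge\theta),$$
$$\mathit{win}_{rst}(\theta)=o_m\wedge\mathit{tag}^r_m\wedge\mathit{sh}(\mathit{tag}^s_m\wedge\theta\wedge\mathit{sh}\,\mathit{tag}^t_m).$$
The second formula says that three consecutive cells of one configuration start here, that their tags are $r,s,t$, and that $\theta$ holds at the start of the middle one.

Let $\mathit{Basic}$ be an LTL formula saying that the first configuration is initial, every configuration has its borders, and no rejecting state occurs. It has polynomial size: list the input using $\mathit{sh}$, and require the remaining inner cells of the first configuration to be blank.

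### Model checking

Take a deterministic machine using space $\exp_{2k}(\mathrm{poly})$, so that $f_0=f_1$. Let $h=2k+1$. Let $K$ be the complete directed graph on $\Sigma$, with loops and initial state $o_h$. Its unravelling is rich. The formula
$$\mathit{Fmt}\wedge\mathit{Basic}\wedge G\bigwedge_{r,s,t}\neg\mathit{win}_{rst}\bigl(\neg\mathit{next}_m^{f_0(r,s,t)}\bigr)$$
has rank $k$. It holds on exactly those timelines that encode the computation on the given input and contain no rejecting state. Such a timeline exists iff the machine accepts. This proves $2k$-EXPSPACE-hardness.

### Satisfiability

Alternating space $\exp_{2k+1}(\mathrm{poly})$ equals $(2k+2)$-EXPTIME [3]. Take such a machine and let $h=2k+2$. The tag of a configuration will specify which successor follows it.

Let $g$ be a new atom, and let $\mathit{univ}$ be the disjunction of those $c^t_m$ for which $t$ contains a universal state. Let $\Phi$ be the conjunction of the following four formulas.

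**(S1)** $AG\bigl(\text{exactly one letter holds}\wedge\bigwedge_{e\in\Sigma}EXe\bigr)$.

**(S2)** $g\wedge AG(g\to EXg)$.

**(S3)** $A\bigl(Gg\to(\mathit{Fmt}\wedge\mathit{Basic}\wedge\mathit{Both})\bigr)$, where
$$\mathit{Both}=G\Bigl(\mathit{univ}\to\bigl(\neg C_h\,U\,(XC_h\wedge EX(g\wedge c^0_h)\wedge EX(g\wedge c^1_h))\bigr)\Bigr).$$

**(S4)** $A\Bigl(\bigl(g\,U\,(g\wedge C_m\wedge XG\#_m)\bigr)\to G\bigwedge_{b,r,s,t}\Theta_{brst}\Bigr)$, where $b\in\{0,1\}$ and
$$\Theta_{brst}=\bigl(\mathit{win}_{rst}(L_m)\wedge\mathit{end}_h(c^b_h\wedge XG\neg C_h)\bigr)\to F\bigl(c_m^{f_b(r,s,t)}\wedge X\#_m\bigr).$$

Both $\mathit{Fmt}$ and $L_m=L_{2k+1}$ have rank $k$, so $\Phi$ has rank $k$.

Call a timeline satisfying $Gg$ a *play*. Assume (S1)–(S3). Then the model is rich, every finite $g$-path from the root extends to a play, and every play reads a sequence of ordered $h$-blocks.

A timeline satisfies the premise of (S4) iff it follows a play to the end of some cell $y$ and then reads $\#_m^\omega$. By richness, such a timeline exists for every cell of every play.

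On this timeline, $\mathit{end}_h(c^b_h\wedge XG\neg C_h)$ holds at the start of a cell iff that cell lies in the configuration preceding that of $y$, and this configuration has tag $b$. Among those cells, $L_m$ selects the one with the same value as $y$, by Lemma 7. Thus (S4) says exactly that, along every play, a configuration tagged $b$ is followed by its $b$-successor.

Suppose $\Phi$ is satisfiable, and let $Z$ be the set of configurations occurring on plays. It contains the initial configuration and no rejecting one. Each member has a successor in $Z$, and each universal member has both successors in $Z$. Since all computations halt, every member of $Z$ leads to acceptance. So the machine accepts.

Conversely, suppose the machine accepts. In the full tree $o_h\Sigma^*$, make $g$ true exactly at the prefixes of encodings of those computations on the input whose configurations all lead to acceptance. The plays are exactly these encodings. So (S1)–(S3) hold, and (S4) holds by the analysis above. This proves $(2k+2)$-EXPTIME-hardness.

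### Conclusion of the proof

For fixed $k$, both reductions run in polynomial time. For $k=1$, the only antecedents are $\alpha_1$ and $\alpha_2$, which are LTL formulas.

The reductions are also uniform in $k$: on inputs of length $\ell$ they take time $2^{O(k)}\mathrm{poly}(\ell)$. A problem in Tower is decided in space $\exp_{e(\ell)}(1)$ for some elementary $e$. Taking $k=e(\ell)+1$ gives elementary reductions from it to both problems. This completes the proof of Theorem C. ∎
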